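\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Prop]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\va}{\varphi}

\title{On intrinsic ergodicity of $\mathscr{B}$-free systems:\\
a proof with finite blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ku\l aga-Przymus, Lema\'nczyk and
Weiss that a $\sB$-free subshift has a unique measure of maximal entropy.
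The proof consists of one inequality for the Shannon entropy of finitely
valued random variables and one application of the Chinese Remainder
Theorem. It also bounds the distance from any invariant measure to the
maximal one in terms of the missing entropy. The coupling used in the proof
yields the description of ergodic measures as measures of joining type.
\end{abstract}

\tableofcontents

\section*{Introduction}
Let $\sB=\{b_1,b_2,\ldots\}$ be an infinite set of integers greater than $1$
satisfying
\begin{equation}\label{erdos}
\gcd(b_k,b_\ell)=1\ \text{ for }k\neq\ell,\qquad \sum_{k\geq1}1/b_k<\infty .
\end{equation}
Write $\eta\in\{0,1\}^\Z$ for the indicator function of the integers
divisible by no $b_k$, and $S$ for the shift, $(Sx)(j)=x(j+1)$. The
\emph{$\sB$-free subshift} $X_\eta$ is the closure of the orbit of $\eta$.
The squares of the primes give the square-free subshift of
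Sarnak~\cite{Sa}. Our aim is to simplify the proof of the following theorem,
due to Ku\l aga-Przymus, Lema\'nczyk and Weiss~\cite{KLW} and, in the
square-free case, to Peckner~\cite{Pe}.

\begin{Th}\label{main}
If $\sB$ satisfies~\eqref{erdos} then $(S,X_\eta)$ is intrinsically ergodic,
that is, it has one and only one measure of maximal entropy.
\end{Th}

The proofs in~\cite{Pe} and~\cite{KLW} first show that a measure of maximal
entropy lives on sequences missing exactly one residue class modulo each
$b_k$. This gives a measurable factor map onto the odometer
$\prod_k\Z/b_k\Z$. The measure is then identified either by inducing a skew
product or by computing conditional measures given the infinite past.
Cellarosi~\cite{Ce} has recently extended both methods to number fields,
using the same reduction and the Abramov--Rokhlin formula. A shorter route
was found by Ku\l aga-Przymus, M.\,D.~Lema\'nczyk and
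Rams~\cite[Theorem~5.1 and Remark~5.4]{KLR}. They first describe all
invariant measures through joinings with the Mirsky measure, and then use
conditional entropy and the fact that the Mirsky measure has entropy zero.
The argument of~\cite{KLR} and the first argument of~\cite{Ce} are the
closest to ours. We keep the principle common to all these works: a position
that survives the sieve carries entropy at most $\log2$.

In Section~\ref{s1} we apply this principle after sieving by
$b_1,\ldots,b_K$ only, and to blocks of one fixed length. The only thing we
condition on is a randomly chosen residue class modulo $b_1\cdots b_K$. We
obtain an explicit measure $\mu_K$ such that
\begin{equation}\label{key}
\big(\nu[w]-\mu_K[w]\big)^2\leq
4n\Big(\log2\cdot\prod_{k\leq K}(1-1/b_k)-h(\nu)\Big)
\end{equation}
for every invariant measure $\nu$ on $X_\eta$ and every block $w$ of length
$n$. The period $b_1\cdots b_K$ does not enter the constant, so a measure of
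maximal entropy must be the limit of the $\mu_K$. The odometer, the Mirsky
measure, the infinite past, relative entropy of systems and ergodic
decomposition are not needed. Apart from elementary properties of Shannon
entropy, the only result on entropy that we quote is that every subshift has
an invariant measure whose entropy equals the topological entropy, and none
with larger entropy~\cite[Chapter~8]{Wa}.

Two further ideas are borrowed. Periodic approximations of $\eta$ are a
standard tool, see~\cite[Appendix~A.2]{KL} and~\cite{KKK}. Estimating the
distance between measures by the square root of an entropy deficit is the
method of effective uniqueness, see~\cite{Ka} and~\cite{Ru}.

In Section~\ref{s2} we identify the maximal measure and recover the second
principal result of~\cite{KLW}. Let $\cp(S,X)$ and $\cp^e(S,X)$ denote the
invariant and the ergodic probability measures on $X$. Let $M(y,x)=y\cdot x$
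be the coordinatewise product, and let $\nu_\sB$ be the Mirsky measure,
defined in Section~\ref{mirsky}.

\begin{Th}\label{joining}
Let $\sB$ satisfy~\eqref{erdos} and let $\nu\in\cp^e(S,X_\eta)$.
\begin{enumerate}[(a)]
\item Some $\rho\in\cp^e(S\times S,X_\eta\times\{0,1\}^\Z)$ has first
marginal $\nu_\sB$ and satisfies $M_\ast\rho=\nu$.
\item Suppose that $\nu$ is not the point mass at the zero sequence. Then
there is $\sB'=\{b_1',b_2',\ldots\}$ satisfying~\eqref{erdos}, with
$1<b_k'\mid b_k$ and $X_{\eta'}\subset X_\eta$, such that~(a) also holds
with $\nu_{\sB'}$ in place of $\nu_\sB$. Moreover, for each $k$, all
$b_1'\cdots b_k'$-th roots of unity are eigenvalues of $(S,X_\eta,\nu)$.
\end{enumerate}
\end{Th}

The theorem in~\cite{KLW} allows the Mirsky measure of any $\sB'$-free
subsystem, so it follows from~(a). That $\sB'=\sB$ suffices is known
from~\cite{DKKL}, and our proof of~(a) is a variant of the one
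in~\cite[Appendix~A.2]{KL}. Part~(b) contains the spectral information
obtained in~\cite{KLW}.

\section{Intrinsic ergodicity}\label{s1}

\subsection{Basic notation}
Sequences and blocks are ordered coordinatewise, and logarithms are natural.
For $w\in\{0,1\}^n$ put $[w]=\{x:x[1,n]=w\}$. An invariant measure $\nu$ is
determined by the numbers $\nu[w]$. Its entropy is
$h(\nu)=\lim_N\frac1NH(x[1,N])$, where $x$ has law $\nu$ and $H$ is Shannon
entropy.

Let $\eta_K$ be the indicator function of the integers divisible by none of
$b_1,\ldots,b_K$. It has period $P=b_1\cdots b_K$, and its density of ones is
$$
d_K=\prod_{k\leq K}(1-1/b_k).
$$
Put $d=\lim_Kd_K$ and
$$
X_K=\{x\in\{0,1\}^\Z: x\leq S^r\eta_K\text{ for some }r\in\Z/P\Z\}.
$$
This set is closed and invariant and contains $\eta$, so $X_\eta\subset X_K$.

Define $\mu_K$ to be the law of $S^r\eta_K\cdot u$, where $r$ is uniform in
$\Z/P\Z$ and $u$ is an independent sequence of fair bits. For a fixed length
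$n$, let
$$
F_r=\{w\in\{0,1\}^n: w\leq \eta_K[r+1,r+n]\},
$$
and let $q_r$ be the uniform distribution on $F_r$, extended by zero to
$\{0,1\}^n$. The size of $F_r$ is $2^{\eta_K(r+1)+\ldots+\eta_K(r+n)}$.
Averaging over a uniform $r$, we therefore have
\begin{equation}\label{avg}
\E\,q_r(w)=\mu_K[w],\qquad \E\log|F_r|=nd_K\log2 .
\end{equation}

\subsection{Two observations}
The first observation is inequality~\eqref{key}. We use the following weak
form of Pinsker's inequality. If $p$ is a probability distribution on a
finite set $F$ and $q$ is the uniform one, then for each $w\in F$
\begin{equation}\label{pinsker}
\log|F|-H(p)\geq\tfrac14\big(p(w)-q(w)\big)^2 .
\end{equation}
Indeed, since $-\log t\geq1-t$, the left-hand side equals
$$
-2\sum_{p>0} p\log\sqrt{q/p}\ \geq\ 2-2\sum\sqrt{pq}
\ =\ \sum\big(\sqrt p-\sqrt q\big)^2,
$$
and $|p-q|\leq2|\sqrt p-\sqrt q|$.

\begin{Prop}\label{prop}
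For all $K,n\geq1$, $\nu\in\cp(S,X_K)$ and $w\in\{0,1\}^n$,
$$
\big(\nu[w]-\mu_K[w]\big)^2\leq4n\big(d_K\log2-h(\nu)\big).
$$
\end{Prop}

\begin{proof}
Pick $x$ according to $\nu$, and then pick $r$ uniformly from the non-empty
set
$$
R(x)=\{s\in\Z/P\Z: x\leq S^s\eta_K\}.
$$
Since $\nu$ is invariant and $R(Sx)=R(x)+1$,
\begin{equation}\label{stat}
(Sx,r+1)\text{ has the same law as }(x,r).
\end{equation}
In particular, $r$ is uniform in $\Z/P\Z$. Cut $x[1,mn]$ into $m$ blocks of
length $n$. Conditioning on $r+jn$ is the same as conditioning on $r$, so
by~\eqref{stat} all these blocks have the same conditional entropy given
$r$. Hence
$$
H(x[1,mn])\leq\log P+m\,H(x[1,n]\mid r).
$$
Divide by $m$ and let $m\to\infty$. Writing $p_r$ for the conditional law of
$x[1,n]$ given $r$, we get
\begin{equation}\label{sub}
nh(\nu)\leq H(x[1,n]\mid r)=\E\,H(p_r).
\end{equation}
Now $p_r$ is concentrated on $F_r$, and $\E\,p_r(w)=\nu[w]$. By~\eqref{avg},
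the Cauchy--Schwarz inequality, \eqref{pinsker} and~\eqref{sub},
\begin{align*}
\big(\nu[w]-\mu_K[w]\big)^2&\leq\E\big(p_r(w)-q_r(w)\big)^2\\
&\leq4\,\E\big(\log|F_r|-H(p_r)\big)\leq4n\big(d_K\log2-h(\nu)\big).\qedhere
\end{align*}
\end{proof}

The second observation is a form of the known description of $X_\eta$ by
admissible sequences (\cite{Sa}, \cite{Pe}, \cite{ALR}). We include the usual
sieve argument to keep the proof self-contained.

\begin{Lemma}\label{sieve}
If $b_k>n$ for all $k>K$, then every block of length $n$ occurring on $X_K$
occurs on $\eta$. Consequently, $X_\eta=\bigcap_{K\geq1}X_K$.
\end{Lemma}

\begin{proof}
Let $w\in F_r$. We look for an integer $m\geq1$ satisfying one condition for
each $k$:
\begin{itemize}
\item $m\equiv r\pmod{b_k}$, if $k\leq K$;
\item $m\equiv -j\pmod{b_k}$, if $k=K+j$ with $1\leq j\leq n$ and $w(j)=0$;
\item $m\not\equiv-1,\ldots,-n\pmod{b_k}$, for every other $k$.
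\end{itemize}
Such an $m$ has $\eta[m+1,m+n]=w$. Indeed, if $w(j)=0$ then $b_{K+j}$ divides
$m+j$. If $w(j)=1$ then no $b_k$ divides $m+j$: for $k\leq K$ this is because
$\eta_K(r+j)=1$, and for $k>K$ it follows from the conditions and from
$b_k>n$.

Let $c_k>0$ be the proportion of residues modulo $b_k$ allowed by the $k$-th
condition. For $k>K+n$ we have $c_k=1-n/b_k$, so $c=\prod_kc_k>0$
by~\eqref{erdos}. Choose $L\geq K+n$ with $n\sum_{k>L}1/b_k<c$. By the Chinese
Remainder Theorem, the integers satisfying the first $L$ conditions have
density at least $c$. At most $n(N+n)\sum_{k>L}1/b_k$ integers in $[1,N]$
violate a later condition. So the required $m$ exists.

The last assertion follows because $b_k\to\infty$ and $X_\eta\subset X_K$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{proof}
Given $n$, take $K$ as in Lemma~\ref{sieve}. By~\eqref{avg}, some $F_r$ has
at least $2^{nd}$ elements, and all of them occur on $\eta$. Thus
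$h_{top}(S,X_\eta)\geq d\log2$.

A measure of maximal entropy exists because $X_\eta$ is a subshift. Let $\nu$
be any such measure. Then $h(\nu)\geq d\log2$, and Proposition~\ref{prop}
gives, for each block $w$ of length $n$,
$$
\big(\nu[w]-\mu_K[w]\big)^2\leq4n(d_K-d)\log2\longrightarrow0
\qquad(K\to\infty).
$$
So $\nu[w]=\lim_K\mu_K[w]$, and this determines $\nu$.\qed

\begin{Remark}
Proposition~\ref{prop} uses only the periodicity of $\eta_K$. Let $\sB$ be an
arbitrary set of integers greater than $1$, take for $P$ the least common
multiple of $b_1,\ldots,b_K$, and let $d_K$ be the density of ones in
$\eta_K$. The Davenport--Erd\H os theorem~\cite{DE} says that $d=\lim_Kd_K$
is the upper density of ones in $\eta$. The hereditary closure
$\widetilde X_\eta=\{x:x\leq y\text{ for some }y\in X_\eta\}$ lies in every
$X_K$. It contains all blocks below $\eta[1,n]$, so its entropy is at least
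$d\log2$. The last paragraph of the proof then shows that $\widetilde X_\eta$
is intrinsically ergodic, which is a theorem of~\cite{DKKL}.
\end{Remark}

\section{Invariant measures}\label{s2}

\subsection{The measure of maximal entropy is of product type}\label{mirsky}
Let $\PP$ be Haar measure on $\Omega=\prod_k\Z/b_k\Z$. For $\omega\in\Omega$,
let $\va(\omega)$ be the indicator function of the set of $j\in\Z$ such that
$\omega(k)+j\not\equiv0\pmod{b_k}$ for all $k$. The \emph{Mirsky measure} is
$\nu_\sB=\va_\ast\PP$. The rotation of $\Omega$ by $(1,1,\ldots)$ has dense
orbits by the Chinese Remainder Theorem, so it is ergodic. Hence its factor
$\nu_\sB$ is ergodic too.

Define $\va_K$ in the same way, using only $k\leq K$. Then $\va_K(\omega)$ is
a shift of $\eta_K$, and $\nu_K=(\va_K)_\ast\PP$ is the law of $S^r\eta_K$
for uniform $r$. Since $\va_K(\omega)$ decreases to $\va(\omega)$, we have
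\begin{equation}\label{conv}
\nu_K\to\nu_\sB\text{ weakly},\qquad\nu_\sB(X_\eta)=1,
\end{equation}
the latter by Lemma~\ref{sieve}. Let $\beta$ be the Bernoulli measure
$(1/2,1/2)$.

\begin{Cor}
We have $h_{top}(S,X_\eta)=d\log2$, and the measure of maximal entropy is
$\mu=M_\ast(\nu_\sB\otimes\beta)$. For every $\nu\in\cp(S,X_\eta)$ and
$w\in\{0,1\}^n$,
$$
|\nu[w]-\mu[w]|\leq2\sqrt{n\big(h_{top}(S,X_\eta)-h(\nu)\big)}.
$$
\end{Cor}

\begin{proof}
Since $M$ is continuous, $\mu_K=M_\ast(\nu_K\otimes\beta)$ converges to $\mu$
by~\eqref{conv}. Letting $K\to\infty$ in Proposition~\ref{prop} gives
$(\nu[w]-\mu[w])^2\leq4n(d\log2-h(\nu))$. In particular $h(\nu)\leq d\log2$
for all $\nu$. Together with Section~\ref{proof}, this proves all three
assertions.
\end{proof}

\subsection{Ergodic measures are of joining type}

\begin{proof}[Proof of Theorem~\ref{joining}(a)]
Take $(x,r)$ as in the proof of Proposition~\ref{prop}, and let $\rho_K$ be
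the law of $(S^r\eta_K,x)$. By~\eqref{stat}, $\rho_K$ is
$S\times S$-invariant with marginals $\nu_K$ and $\nu$. It is concentrated on
the closed set $D=\{(y,x):x\leq y\}$. By~\eqref{conv}, any weak limit point
of $(\rho_K)$ is an invariant measure on $D$ with marginals $\nu_\sB$ and
$\nu$. Both marginals are ergodic, so almost every ergodic component $\rho$
of this limit has the same marginals and is concentrated on $D$. On $D$ we
have $M(y,x)=x$, whence $M_\ast\rho=\nu$.
\end{proof}

\subsection{The rational part of the spectrum}
The numbers $b_k'$ below are defined as in~\cite{KLW}.

\begin{proof}[Proof of Theorem~\ref{joining}(b)]
Let $E_k(x)\subset\Z/b_k\Z$ be the set of residues of the $j$ with $x(j)=1$.
Then $E_k(Sx)=E_k(x)-1$. By ergodicity, $E_k(x)$ is almost surely a translate
of one fixed set $E_k$. This set is non-empty by the assumption on $\nu$, and
it is proper because $X_\eta\subset X_k$. Its least period $b_k'$ therefore
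satisfies $1<b_k'\mid b_k$. The map $x\mapsto E_k(x)$ is a factor map onto a
cyclic permutation of $b_k'$ points. The $b_k'$ are pairwise coprime and the
eigenvalues form a group, so the claim about eigenvalues follows.

Use primes for the objects built from $\sB'=\{b_k':k\geq1\}$. Almost every
$x$ misses a residue class modulo each $b_k'$, so $\nu(X_K')=1$ for all $K$
by the Chinese Remainder Theorem. Counting ones over a period of $\eta_K'$,
we obtain
$$
0<\nu[1]\leq\prod_{k\leq K}(1-1/b_k')\qquad\text{for all }K.
$$
Thus $\sum_k1/b_k'<\infty$, and $\sB'$ satisfies~\eqref{erdos}. Since
$\eta_K'\leq\eta_K$, Lemma~\ref{sieve} gives $X_{\eta'}\subset X_\eta$. It
also gives $\nu(X_{\eta'})=1$, so we may apply part~(a) to $\sB'$.
\end{proof}

\end{document}
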